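\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\om}{\omega}

\begin{document}
\title{The second largest eigenvalues of the graphs in the perfect matching association scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
For a partition $\mu$ of $n$, let $G_\mu$ be the graph on the perfect matchings of $K_{2n}$ in which two matchings are adjacent if their union consists of cycles of lengths $2\mu_1,2\mu_2,\ldots$. Gupta, Herman, Lacaze-Masmonteil, Maleki and Meagher conjectured that the second largest eigenvalue of $G_\mu$ belongs to the eigenspace indexed by $(n-1,1)$ whenever $\mu$ has at least two parts equal to $1$. We prove this conjecture for every $n$. For all sufficiently large $n$, we also determine the second largest eigenvalue of $G_\mu$ for every other $\mu$.

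\begin{flushleft}
\textbf{Keywords:} Perfect matching; Association scheme; Second largest eigenvalue; Zonal polynomial
\end{flushleft}
\textbf{AMS Classification:} 05C50, 05E30

\section{Introduction}\label{s-1}

For a graph $G$, we write $\theta_1(G)\geq\theta_2(G)\geq\cdots$ for the eigenvalues of its adjacency matrix. When $G$ is regular, $\theta_1(G)$ is the degree and $\theta_1(G)-\theta_2(G)$ is called the \emph{spectral gap}. For a partition $\mu\vdash n$, let $m_i=m_i(\mu)$ be the number of parts equal to $i$. The partition formed by the parts of $\mu$ and of $\nu$ together is denoted by $\mu\cup\nu$. The \emph{depth} of $\lambda\vdash n$ is $d(\lambda)=n-\lambda_1$, and $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$.

Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer \cite{CLR} in 2010, says that the second largest eigenvalue of a Cayley graph on $S_n$ generated by transpositions comes from the representation indexed by $(n-1,1)$. The same question has since been studied for other generating sets. Chung and Tobin \cite{CT} treated the reversal graph, Huang and Huang \cite{HH} treated three Cayley graphs generated by $3$-cycles, and Huang, Huang and Cioab\u{a} \cite{HHC} extended the method to certain normal Cayley graphs. In 2020, Parzanchevski and Puder \cite{PP} showed that, for large $n$, eight representations suffice to find the gap for any single conjugacy class. They also gave an approximate version of Aldous' conjecture for unions of classes. Further results on normal Cayley graphs are due to Li, Xia and Zhou \cite{LXZ} and Lv and Zhou \cite{LZ}.

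We study the corresponding problem on the set $X_n$ of perfect matchings of $K_{2n}$. Two matchings have \emph{type} $\mu\vdash n$ if their union consists of cycles of lengths $2\mu_1,2\mu_2,\ldots$, where a common edge counts as a cycle of length $2$. Let $A_\mu$ be the $0$--$1$ matrix of this relation, and for $\mu\neq(1^n)$ let $G_\mu$ be the graph with adjacency matrix $A_\mu$. The row sum of $A_\mu$ is
\[
v_\mu=\frac{2^nn!}{\prod_i(2i)^{m_i}m_i!}.
\]
These matrices form the \emph{perfect matching association scheme} \cite{GM,Sri}. Their common eigenspaces $U_\lambda$ are indexed by $\lambda\vdash n$, and $U_\lambda$ is the irreducible $S_{2n}$-module of shape $2\lambda$. We write the eigenvalue of $A_\mu$ on $U_\lambda$ as $v_\mu\om^\lambda_\mu$. Thus $\om^{(n)}_\mu=\om^\lambda_{(1^n)}=1$ and
\[
\theta_2(G_\mu)=v_\mu\max_{\lambda\neq(n)}\om^\lambda_\mu .
\]

The random walk on $G_{(2,1^{n-2})}$ was analysed by Diaconis and Holmes \cite{DH}. In 2025, Gupta, Herman, Lacaze-Masmonteil, Maleki and Meagher \cite{GHLMM} conjectured that the above maximum is attained at $\lambda=(n-1,1)$ whenever $m_1(\mu)\geq2$. They confirmed this when the parts of $\mu$ larger than $1$ have sum at most $5$, and when the first part of $\mu$ is sufficiently large compared with the rest.

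We prove the conjecture for all $n$ (Theorem \ref{thm-1}). That is, if $m_1\geq2$ then
\[
\theta_2(G_\mu)=v_\mu\,\frac{(2n-1)m_1-n}{2n(n-1)}.
\]
For large $n$ we go further and find $\theta_2(G_\mu)$ for every $\mu$ (Theorem \ref{thm-2}). It always belongs to one of $(n-1,1)$, $(n-2,2)$, $(n-2,1,1)$ and $(n-3,3)$, which is an analogue of the theorem of Parzanchevski and Puder.

The starting point is the method of Huang and Huang \cite{HH}, which builds on \cite{CT}. An eigenvector that is not accounted for by a family of equitable partitions sums to zero on every cell. The cells carry copies of a smaller graph, so induction applies. Here the cells consist of the matchings through a given edge, and the method deletes a part $1$ from $\mu$, just as fixed points are deleted in \cite{HHC}. This reduces the conjecture to a bound of order $1/n$ for the case $m_1=1$. To obtain that bound, we extend the method so that it deletes a part of any size. The eigenvector then need not sum to zero on the cells, and the main work is to show that its constant component on them is small.

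Section \ref{s-2} sets up this decomposition and proves the conjecture. Section \ref{s-3} treats the case $m_1\leq1$ and gives applications to unions of the graphs $G_\mu$ and to independent sets.

\section{The second largest eigenvalue of $G_\mu$ for $m_1\geq2$}\label{s-2}

We first recall some facts about zonal polynomials. Let $p_\mu$ be the power sum symmetric function, and let $P_\lambda$ be the monic Jack symmetric function with parameter $2$. For a box $s$ of $\lambda$, let $a(s)$ and $l(s)$ be its arm and leg lengths. Put
\[
\kappa_\lambda=\frac{2^nn!}{\prod_{s\in\lambda}(2a(s)+l(s)+2)},\qquad C_\lambda=\kappa_\lambda P_\lambda,\qquad u_r=4^{-r}\binom{2r}{r}.
\]
Note that $u_ru_s\leq u_{r+s}$. We write $[x^\rho]F$ for the coefficient of $x_1^{\rho_1}x_2^{\rho_2}\cdots$ in $F$, and $\trianglelefteq$ for the dominance order.

\begin{lem}[{\cite[VI.10 and VII.2]{Mac}, \cite{Sta}}]\label{lem-zonal}
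Let $\lambda,\mu,\rho\vdash n$.
\begin{enumerate}[(i)]
\item $p_\mu=\sum_{\lambda\vdash n}\om^\lambda_\mu C_\lambda$. In particular, $p_1^n=\sum_{\lambda\vdash n}C_\lambda$.
\item The coefficient $[x^\rho]P_\lambda$ is nonnegative, equals $1$ if $\rho=\lambda$, and vanishes unless $\rho\trianglelefteq\lambda$. The coefficient of $x_1^{\lambda_1}$ in $P_\lambda$ is $P_{\bar\lambda}(x_2,x_3,\ldots)$. Moreover,
\[
[x^\rho]P_{(n)}=\frac{u_{\rho_1}u_{\rho_2}\cdots}{u_n}\leq1,\qquad P_{(n-j,j)}(x_1,x_2)=(x_1x_2)^jP_{(n-2j)}(x_1,x_2).
\]
\item For $\gamma\vdash n-1$ we have $p_1P_\gamma=\sum_\lambda\psi_{\lambda/\gamma}P_\lambda$, summed over the $\lambda$ obtained by adding a box to $\gamma$. Here $\psi_{\lambda/\gamma}$ is the product, over the boxes $s$ above the new box, of the ratio of the values of $\frac{2a(s)+l(s)+1}{2a(s)+l(s)+2}$ in $\lambda$ and in $\gamma$. So $\psi_{\lambda/\gamma}\geq1$, with equality if the new box is in the first row.
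\item If $a+b=n$, then
\[
C_{(a)}C_{(b)}=\sum_{j=0}^{\min(a,b)}\frac{u_ju_{a-j}u_{b-j}}{\binom nju_au_b}\,C_{(n-j,j)}.
\]
\item For $n\geq2$,
\[
\om^\lambda_{(2,1^{n-2})}=\frac{\sum_i\lambda_i(\lambda_i-i)}{n(n-1)},\qquad
\om^\lambda_{(n)}=\frac{\prod_{(i,j)\in\lambda\setminus\{(1,1)\}}(2j-i-1)}{2^{n-1}(n-1)!}.
\]
\end{enumerate}
\end{lem}

Parts (iii) and (iv) are cases of the Pieri formula. In the two variables $e^{\pm i\phi}$, the function $u_rP_{(r)}$ is the $r$-th Legendre polynomial in $\cos\phi$, and (iv) becomes Adams' formula for a product of two Legendre polynomials.

Next we record the eigenvalues of small depth.

\begin{lem}\label{lem-small}
Let $\mu\vdash n$ with $n\geq4$. Then
\begin{align*}
\om^{(n-1,1)}_\mu&=\frac{(2n-1)m_1-n}{2n(n-1)},\\
\om^{(n-2,2)}_\mu&=\frac{(2n-3)(2n-5)\big(m_1(m_1-1)+2m_2\big)-2(2n-3)(n-2)m_1-n(n-3)}{4n(n-1)(n-2)(n-3)},\\
\om^{(n-2,1,1)}_\mu&=\frac{m_1(m_1-1)-m_2-n\,\om^{(n-1,1)}_\mu}{n(n-2)}.
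\end{align*}
If $n\geq6$ and $m_1=0$, then
\[
\om^{(n-3,3)}_\mu=\frac{3(2n-5)(2n-7)\big((2n-9)m_3-(n-4)m_2\big)}{4n(n-1)\cdots(n-5)}-\frac{3}{8(n-1)(n-2)(n-3)}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem-zonal}(i) and (ii), $\kappa_\lambda\om^\lambda_\mu-[x^\lambda]p_\mu$ is a linear combination of the numbers $[x^\rho]p_\mu$ with $\rho\triangleright\lambda$, and its coefficients do not depend on $\mu$. For $\rho=(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$, these numbers are $1$, $m_1$, $\binom{m_1}2+m_2$ and $m_1(m_1-1)$. The first three are linearly independent as functions of $\mu\in\{(n),(1^n),(2,1^{n-2})\}$. Each of the first three stated formulas has the required form, and gives the correct value at these three partitions by Lemma \ref{lem-zonal}(v). Hence it holds for all $\mu$.

Now let $m_1=0$, and put $\delta_j=\kappa_{(n-j,j)}\big(\om^{(n-j,j)}_\mu-\om^{(n-j,j)}_{(n)}\big)$. Comparing the coefficients of $x_1^{n-j}x_2^j$ in $p_\mu-p_n$ for $j\leq3$ gives $\delta_0=\delta_1=0$, $\delta_2=m_2$ and $\delta_3+\frac{n-4}{2n-9}\delta_2=m_3$. This yields the last formula.
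\end{proof}

For $\mu\vdash n$, define $B(\mu)=\max_{\lambda\neq(n)}|\om^\lambda_\mu|$.

\begin{lem}\label{lem-cycle}
Let $\lambda\vdash n$ have depth $d\geq1$. Then $|\om^\lambda_{(n)}|\leq\frac1{2^d(n-d)}$, and consequently $B((n))\leq\frac1{2n-2}$. If $d\geq3$, then also $|\om^\lambda_{(n)}|\leq216n^{-3}$.
\end{lem}
\begin{proof}
Number the boxes of $\lambda$ row by row. By Lemma \ref{lem-zonal}(v), $\om^\lambda_{(n)}$ is the product over $r\geq2$ of the factors $\frac{2j-i-1}{2(r-1)}$, where $(i,j)$ is the $r$-th box. The factors from the first row equal $1$. Since $r\geq ij$, the other $d$ factors have absolute value at most $1/2$, and the first of them is $-1/(2\lambda_1)$. This gives the first bound, and $2^{d-1}(n-d)\geq n-1$ gives the second. The first three factors below the first row have absolute value at most $3/(2\lambda_1)$. As $n\leq(d+1)\lambda_1$, for $d\geq3$ we obtain $|\om^\lambda_{(n)}|\leq27(d+1)^32^{-d}n^{-3}\leq216n^{-3}$.
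\end{proof}

The next lemma is the decomposition on which all our inductions rest. The nonnegativity of the coefficients in it is classical \cite[VII.2]{Mac}. We give the proof in the language of \cite{HH}.

\begin{lem}\label{lem-dec}
Let $\lambda\vdash n$ and $n=a+b$ with $a,b\geq1$. Write $C_\alpha C_\beta=\sum_\lambda g^\lambda_{\alpha\beta}C_\lambda$ for $\alpha\vdash a$ and $\beta\vdash b$. Then $g^\lambda_{\alpha\beta}$ is a probability distribution on the pairs $(\alpha,\beta)$, and under it
\begin{equation}\label{eq-dec}
\om^\lambda_{\sigma\cup\nu}=\E\big[\om^\alpha_\sigma\,\om^\beta_\nu\big]\qquad\text{for all }\sigma\vdash a,\ \nu\vdash b.
\end{equation}
\end{lem}
\begin{proof}
Put $W_\mu=A_\mu/v_\mu$. For a set $S$ of $2a$ vertices of $K_{2n}$, let $X(S)\cong X_a\times X_b$ be the set of matchings with no edge leaving $S$. Place a copy of $W_\sigma\otimes W_\nu$ on each $X(S)$. The sum of these copies is $S_{2n}$-invariant, is supported on the pairs of type $\sigma\cup\nu$, and has row sums $\binom na$. Since $S_{2n}$ is transitive on the ordered pairs of a given type, the sum equals $\binom naW_{\sigma\cup\nu}$.

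Take a unit vector $f\in U_\lambda$, and let $f_{S,\alpha,\beta}$ be the component of $f|_{X(S)}$ in $U_\alpha\otimes U_\beta$. The numbers $h^\lambda_{\alpha\beta}=\binom na^{-1}\sum_S\|f_{S,\alpha,\beta}\|^2$ are nonnegative and sum to $1$, and
\[
\om^\lambda_{\sigma\cup\nu}=f^TW_{\sigma\cup\nu}f=\sum_{\alpha,\beta}h^\lambda_{\alpha\beta}\,\om^\alpha_\sigma\om^\beta_\nu.
\]
Expanding $p_{\sigma\cup\nu}=p_\sigma p_\nu$ by Lemma \ref{lem-zonal}(i) gives the same identity with $g$ in place of $h$. The matrices $(\om^\alpha_\sigma)$ and $(\om^\beta_\nu)$ are invertible, so $g=h$.
\end{proof}

For $b=1$, the partition $\alpha$ is obtained from $\lambda$ by removing one box, and it equals $\gamma$ with probability $\psi_{\lambda/\gamma}\kappa_\gamma/\kappa_\lambda$. We call this a \emph{step}. A step keeps the depth if the box lies in the first row, and lowers it by one otherwise. In particular,
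\begin{equation}\label{eq-one}
\text{if }d(\lambda)\geq2,\text{ then }\om^\lambda_{\nu\cup(1)}\text{ is a convex combination of the }\om^\gamma_\nu\text{ with }\gamma\neq(n-1).
\end{equation}
This is the zero-sum argument of \cite{HH} in the present setting. For general $a$ and $b$ we have $\sum_\beta C_\alpha C_\beta=C_\alpha p_1^b$. Hence $\alpha$ is distributed as the result of $b$ successive steps from $\lambda$, and likewise $\beta$ as the result of $a$ steps. We now bound the probability that $\alpha$ has only one row.

\begin{lem}\label{lem-step}
Let $\lambda\vdash n$, and put $F_j(n)=\binom nj-\binom n{j-1}=\binom nj\frac{n-2j+1}{n-j+1}$.
\begin{enumerate}[(i)]
\item If $d(\lambda)=j\geq1$ and $n\geq2j$, then a step lowers the depth with probability at most
\[
\pi_j(n)=\frac jn\Big(1+\frac1{n-2j+1}\Big)=\frac{F_{j-1}(n-1)}{F_j(n)}.
\]
\item If $d(\lambda)\geq j$ and $a,b\geq j$, then $\Pb(\alpha=(a))\leq\binom bj/F_j(n)$.
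\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $\pi_j(2j)=1$, we may assume $n>2j$. Let $l_c$ be the leg length of the box $(1,c)$, and put $y_c=\lambda_1-c$. By Lemma \ref{lem-zonal}(iii), the removed box lies in the first row with probability
\[
\frac1n\prod_{c<\lambda_1}\frac{2y_c+l_c+2}{2y_c+l_c}
=\frac{\lambda_1}n\prod_{c<\lambda_1}\Big(1-\frac{l_c}{(2y_c+l_c)(y_c+1)}\Big)
\geq\frac{\lambda_1}n\Big(1-\sum_{c\leq j}\frac{l_c}{2y_c(y_c+1)}\Big).
\]
The $r$-th box of $\bar\lambda$, counted row by row, lies in a column $c\leq r$. Thus the last sum is at most $\sum_{c=1}^j\frac1{2y_c(y_c+1)}=\frac j{2\lambda_1(n-2j)}$. So the depth drops with probability at most $\frac jn\big(1+\frac1{2(n-2j)}\big)\leq\pi_j(n)$.

(ii) Fix $a$. For $j\leq a$, put $Q_j(n)=\binom{n-a}j/F_j(n)$ if $n\geq a+j$, and $Q_j(n)=0$ if $a\leq n<a+j$. We show by induction on $n$ that $n-a$ steps from a partition of depth at least $j$ lead to $(a)$ with probability at most $Q_j(n)$. This is clear if $j=0$. It is also clear if $n<a+j$, because then $\lambda_1<a$. For $j\geq1$ and $m\geq a+j$ we have
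\[
\frac{Q_j(m)}{Q_{j-1}(m)}=\frac{m-a-j+1}{m-2j+1}\cdot\frac{m-2j+3}{m-j+2}\leq1,
\]
so $Q_j\leq Q_{j-1}$ throughout. Let $n\geq a+j$. After one step the depth is at least $j-1$, and by (i) it equals $j-1$ with probability at most $\pi_j(n)$. Since $1-\pi_j(n)=F_j(n-1)/F_j(n)$, the required probability is at most
\[
\pi_j(n)Q_{j-1}(n-1)+(1-\pi_j(n))Q_j(n-1)=\frac{\binom{n-a-1}{j-1}+\binom{n-a-1}j}{F_j(n)}=Q_j(n).\qedhere
\]
\end{proof}

We shall also use two rows of the eigenvalue table for $n=5$. They are shown in Table \ref{tab-1} and can be read from the tables of zonal polynomials in \cite{James}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$\lambda$&$(4,1)$&$(3,2)$&$(3,1,1)$&$(2,2,1)$&$(2,1^3)$&$(1^5)$\\
\midrule
$\om^\lambda_{(3,2)}$&$-1/8$&$1/8$&$-1/40$&$-1/16$&$1/16$&$-1/8$\\
$\om^\lambda_{(2,2,1)}$&$1/10$&$11/60$&$-1/6$&$1/12$&$-1/20$&$1/4$\\
\bottomrule
\end{tabular}
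\caption{Two relations for $n=5$.}\label{tab-1}
\end{table}

The following estimate is the heart of the proof.

\begin{lem}\label{lem-main}
Let $\mu\vdash n$ with $n\geq3$ and $m_1=1$. If $\mu\notin\{(2,1),(3,1),(2,2,1)\}$, then
\[
B(\mu)\leq\frac3{2(n+3)}.
\]
If $\mu=(3,1)$ or $(2,2,1)$, then $B(\mu)\leq1/4$.
\end{lem}
\begin{proof}
For $n\geq4$ we have $\om^{(n-1,1)}_\mu=\frac1{2n}$. If $\mu=(n-1,1)$, then \eqref{eq-one} and Lemma \ref{lem-cycle} give $B(\mu)\leq\frac1{2n-4}$. This is $1/4$ for $n=4$ and is at most $\frac3{2(n+3)}$ for $n\geq5$. The partition $(2,2,1)$ is covered by Table \ref{tab-1}. So we may suppose that $n\geq6$ and that $\mu$ has at least two parts larger than $1$. We use induction on $n$.

Since $0\leq2m_2\leq n-1$, Lemma \ref{lem-small} gives
\[
-\frac{5n-12}{4n(n-2)(n-3)}\leq\om^{(n-2,2)}_\mu\leq\frac{4n-9}{4n(n-2)},\qquad-\frac1{2(n-2)}\leq\om^{(n-2,1,1)}_\mu<0.
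\]
Thus $|\om^\lambda_\mu|\leq\frac1n\leq\frac3{2(n+3)}$ when $d(\lambda)\in\{1,2\}$. From now on let $d(\lambda)\geq3$. Let $k$ be the smallest part of $\mu$ larger than $1$, and write $\mu=(k)\cup\nu$ and $b=n-k$. We apply \eqref{eq-dec} with $a=k$.

\medskip
\noindent\textbf{Case 1.} $k=2$.

Here $\beta\neq(b)$, since two steps lower the depth by at most two. As $\om^\alpha_{(2)}\in\{1,-\frac12\}$ and $\E\,\om^\alpha_{(2)}=\om^\lambda_{(2,1^{n-2})}$, we have
\begin{equation}\label{eq-two}
\Pb(\alpha=(2))=\frac{1+2\om^\lambda_{(2,1^{n-2})}}3,\qquad\E|\om^\alpha_{(2)}|=\frac{2+\om^\lambda_{(2,1^{n-2})}}3.
\end{equation}
The sum $\sum_i\lambda_i(\lambda_i-i)$ is increasing in the dominance order, and $\lambda\trianglelefteq(n-3,3)$. Hence this sum is at most $n^2-7n+15$, and
\begin{equation}\label{eq-contract}
\E|\om^\alpha_{(2)}|\leq\frac{n^2-3n+5}{n(n-1)}\leq\frac{n+1}{n+3}.
\end{equation}
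Unless $\nu$ is $(3,1)$ or $(2,2,1)$, the induction hypothesis gives $B(\nu)\leq\frac3{2(n+1)}$, and the result follows from \eqref{eq-dec} and \eqref{eq-contract}.

If $\mu=(3,2,1)$, then \eqref{eq-one} and Table \ref{tab-1} give $|\om^\lambda_\mu|\leq\frac18<\frac16$, as required.

Suppose that $\mu=(2,2,2,1)$, so that the required bound is $\frac3{20}$. If $\lambda$ has at most four rows, then $\beta\neq(1^5)$ and $|\om^\lambda_\mu|\leq\frac45\cdot\frac{11}{60}<\frac3{20}$. Otherwise $\lambda\trianglelefteq(3,1^4)$, and $q=\Pb(\alpha=(2))\leq\frac13$ by \eqref{eq-two}. Since $-\frac16\leq\om^\beta_\nu\leq\frac14$, we get
\[
-\frac5{36}\leq-\frac q6-\frac{1-q}8\leq\om^\lambda_\mu\leq\frac q4+\frac{1-q}{12}\leq\frac5{36},
\]
and $\frac5{36}<\frac3{20}$.

\medskip
\noindent\textbf{Case 2.} $k\geq3$.

Here $b\geq k+1$. Let $q$, $q'$ and $r$ be the probabilities that $\alpha=(k)$, that $\beta=(b)$, and that both hold. Put $D=n(n-1)$. Lemma \ref{lem-step}(ii) with $j=3$ gives
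\[
q\leq\frac{b(b-1)(b-2)}{D(n-5)}\leq\frac{b(b-1)}D=1-\frac{k(n+b-1)}D,\qquad q'\leq\frac{k(k-1)(k-2)}{D(n-5)}.
\]
By Lemma \ref{lem-zonal}(iv), $r=0$ unless $\lambda=(n-j,j)$ with $3\leq j\leq k$, and in that case $r\leq1/\big(u_j\binom nj\big)$. The sequence $u_j\binom nj$ is nondecreasing for $j\leq n/2$, and $u_3=5/16$. Therefore
\[
r\leq\frac{96}{5D(n-2)}.
\]
Put $\varepsilon=\frac1{2k-2}$, and suppose that $B(\nu)\leq w\leq1$. Then $|\om^\alpha_{(k)}|\leq\varepsilon+(1-\varepsilon)\mathbf 1_{\alpha=(k)}$ by Lemma \ref{lem-cycle}, and $|\om^\beta_\nu|\leq w+(1-w)\mathbf 1_{\beta=(b)}$. So
\begin{equation}\label{eq-three}
|\om^\lambda_\mu|\leq w\big(\varepsilon+(1-\varepsilon)q\big)+(1-w)\big(\varepsilon q'+(1-\varepsilon)r\big).
\end{equation}

First let $\mu=(3,3,1)$. We may take $w=\varepsilon=\frac14$, and we have $q\leq\frac27$ and $q'\leq\frac1{14}$. If $\lambda\neq(4,3)$, then $r=0$, and \eqref{eq-three} gives $|\om^\lambda_\mu|\leq\frac{29}{224}<\frac3{20}$. A step from $(4,3)$ leads to $(3,3)$ with probability $\frac37$ and to $(4,2)$ otherwise. Hence, by Lemma \ref{lem-small},
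\[
\om^{(4,3)}_\mu=\frac37\cdot\frac{17}{80}-\frac47\cdot\frac1{80}=\frac{47}{560}<\frac3{20}.
\]

For every other $\mu$, the induction hypothesis allows us to take $w=\frac3{2(b+3)}$. Then $\frac3{2(n+3)}=w\big(1-\frac k{n+3}\big)$ and $\frac{1-w}w=\frac{2b+3}3$. By \eqref{eq-three}, it suffices to show that
\begin{equation}\label{eq-goal}
\frac{2b+3}3\,D\big(\varepsilon q'+(1-\varepsilon)r\big)\leq(1-\varepsilon)k(n+b-1)-\frac{kD}{n+3}.
\end{equation}
If $k=3$, then $n\geq8$. Since $r\leq q'$, the left side is at most $4+\frac{14}{n-5}<9$. The right side is $\frac{3n}2+3-\frac{36}{n+3}>11$.

If $k\geq4$, then $n\geq2k+1\geq9$. We have $D\varepsilon q'\leq\frac{k(k-2)}{2(n-5)}\leq\frac k4$ and $2b+3\leq2n-5$, so the left side is at most $\frac{k(2n-5)}{12}+\frac{64}5$. We also have $1-\varepsilon\geq\frac56$, $n+b-1\geq\frac{3n-1}2$ and $\frac D{n+3}\leq n-3$, so the right side is at least $\frac{k(3n+31)}{12}$. Since $\frac{k(n+36)}{12}\geq15>\frac{64}5$, inequality \eqref{eq-goal} holds.
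\end{proof}

We can now prove the conjecture, in a somewhat stronger form.

\begin{thm}\label{thm-1}
Let $\mu\vdash n$ with $\mu\neq(1^n)$. Suppose that $m_1\geq2$, or that $\mu=(n-1,1)$ and $n\geq5$. Then
\[
\theta_2(G_\mu)=v_\mu\,\frac{(2n-1)m_1-n}{2n(n-1)},
\]
and the eigenspace of $\theta_2(G_\mu)$ is exactly $U_{(n-1,1)}$. If $m_1\geq2$ and $\mu\neq(2,1,1)$, then moreover $|\om^\lambda_\mu|<\om^{(n-1,1)}_\mu$ whenever $d(\lambda)\geq2$.
\end{thm}
\begin{proof}
Write $\mu=\nu\cup(1)$ and let $d(\lambda)\geq2$. By \eqref{eq-one}, $|\om^\lambda_\mu|\leq B(\nu)$.

Suppose that $m_1=2$. If $\nu\neq(2,1)$, then Lemma \ref{lem-main} gives
\[
B(\nu)\leq\frac3{2n}<\frac{3n-2}{2n(n-1)}=\om^{(n-1,1)}_\mu.
\]
If $\nu=(2,1)$, then the values $\om^\gamma_\nu$ with $\gamma\neq(3)$ are $\frac16$ and $-\frac12$. Hence $-\frac12\leq\om^\lambda_\mu\leq\frac16<\frac5{12}=\om^{(3,1)}_\mu$.

For $m_1\geq3$ we use induction on $m_1$. If $\nu=(2,1,1)$, then $B(\nu)\leq\frac12<\frac{11}{20}=\om^{(4,1)}_\mu$. Otherwise $B(\nu)=\om^{(n-2,1)}_\nu$ by the induction hypothesis. This is less than $\om^{(n-1,1)}_\mu$, because
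\[
1-\om^{(n-1,1)}_\mu=(n-m_1)\Big(\frac1{2n}+\frac1{2(n-1)}\Big)
\]
and the positive number $n-m_1$ is the same for $\mu$ and $\nu$.

Finally, let $\nu=(n-1)$ with $n\geq5$. By \eqref{eq-one}, it is enough to show that $\om^\gamma_\nu<\frac1{2n}$ for $\gamma\neq(n-1)$. At depth $1$ the value is negative, and at depth $2$ it is at most $\frac1{2(n-2)(n-3)}<\frac1{2n}$. At larger depth, Lemma \ref{lem-cycle} bounds it by $\frac1{8(n-4)}$, which suffices for $n\geq6$. For $n=5$ the only such $\gamma$ is $(1^4)$, and its value is $-\frac18$.
\end{proof}

\section{The second largest eigenvalue of $G_\mu$ for $m_1\leq1$}\label{s-3}

When $m_1=0$, the ratio $\theta_2(G_\mu)/v_\mu$ can be of order $n^{-2}$, so we need sharper bounds than those of Section \ref{s-2}. We first treat partitions $\lambda$ of bounded depth, and then use Lemma \ref{lem-dec} to pass to all depths.

We begin with two consequences of Lemma \ref{lem-zonal}. Write $F\preceq H$ if $H-F$ is a nonnegative combination of the functions $P_\lambda$. If $\lambda\vdash n$ has depth $d$, then
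\begin{equation}\label{eq-dom}
P_\lambda\preceq p_1^dP_{(n-d)},\qquad\binom{\lambda_1}j\leq\kappa_\lambda\leq n^d\quad(0\leq j\leq d).
\end{equation}
The first relation follows from (iii). By (i) and (ii), $\kappa_\lambda\leq[x^\lambda]p_1^n\leq n^d$. By the hook length formula, $\kappa_\lambda$ is at least the number of standard tableaux of shape $\lambda$. For $j\leq\lambda_1$, a subdiagram consisting of the first row and $j$ further boxes already has at least $\binom{\lambda_1}j$ standard tableaux: put $1,\ldots,j$ in the first row, and choose any $j$ of the other $\lambda_1$ entries to go below it.

\begin{lem}\label{lem-bounded}
Fix $d\geq1$. Let $\lambda,\mu\vdash n$ with $d(\lambda)=d$ and $m_1=0$. Then $\om^\lambda_\mu=O(n^{-\lceil d/2\rceil})$, uniformly in $\lambda$ and $\mu$. Moreover,
\[
\om^\lambda_\mu=\frac{6m_3}{n^3}\,\om^{\bar\lambda}_{(3)}+O\Big(\frac{1+m_2}{n^3}\Big)\ \text{ if }d=3,\qquad\om^\lambda_\mu=O\Big(\frac{1+m_2}{n^3}\Big)\ \text{ if }d=4.
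\]
\end{lem}
\begin{proof}
Consider the matrix $([x^\rho]P_\tau)$, where $\rho$ and $\tau$ range over the partitions of $n$ of depth at most $d$. It is unitriangular and of bounded size. By \eqref{eq-dom} and Lemma \ref{lem-zonal}(ii), its entries lie between $0$ and $(d+1)^d$. So its inverse has bounded entries, and Lemma \ref{lem-zonal}(i) gives
\[
\kappa_\lambda\om^\lambda_\mu=O\Big(\max_{d(\rho)\leq d}[x^\rho]p_\mu\Big).
\]
Up to a constant factor, the maximum is at most the number of ways to choose parts of $\mu$ with sum at most $d$. As $m_1=0$, this number is $O(n^{\lfloor d/2\rfloor})$. It is $O(1+m_2)$ for $d\leq2$, and $O(n+m_2^2)$ for $d=4$. Since $\kappa_\lambda\geq\binom{n-d}d$, the general bound and the bound for $d=4$ follow.

For $d=3$, take the coefficient of $x_1^{n-3}$ in Lemma \ref{lem-zonal}(i). This shows that
\[
\sum_{d(\lambda)=3}\kappa_\lambda\om^\lambda_\mu P_{\bar\lambda}-m_3p_3
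\]
has coefficients $O(1+m_2)$. Hence $\kappa_\lambda\om^\lambda_\mu=m_3\kappa_{\bar\lambda}\om^{\bar\lambda}_{(3)}+O(1+m_2)$. It remains to note that $\kappa_\lambda=(1+O(1/n))\binom n3\kappa_{\bar\lambda}$, by the definition of $\kappa_\lambda$.
\end{proof}

\begin{lem}\label{lem-uniform}
There is an absolute constant $K$ such that $|\om^\lambda_\mu|\leq Kn^{-3}$ for all $\lambda,\mu\vdash n$ with $d(\lambda)\geq5$ and $m_1=0$.
\end{lem}
\begin{proof}
We use induction on $n$. None of the implied constants below depends on $K$. Taking $K$ large, we may assume that $n$ exceeds any fixed bound, that $d(\lambda)\geq156$ (Lemma \ref{lem-bounded}), and that $\mu\neq(n)$ (Lemma \ref{lem-cycle}). Let $k$ be the smallest part of $\mu$, so that $2\leq k\leq n/2$. Write $\mu=(k)\cup\nu$, $b=n-k$ and $y=b/n\geq\frac12$, and apply Lemma \ref{lem-dec} with $a=k$.

\medskip
\noindent\textbf{Claim 1.} $\E|\om^\alpha_{(k)}|\leq y^4$.

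Let $q=\Pb(\alpha=(k))$. By Lemma \ref{lem-cycle}, $\E|\om^\alpha_{(k)}|\leq q+\frac{1-q}{2k-2}$.

Suppose that $k\leq13$. Further steps from $(k)$ lead to $(2)$, so $q$ is at most the probability in \eqref{eq-two}. Also $\om^\lambda_{(2,1^{n-2})}\leq\frac{\lambda_1-1}{n-1}\leq1-\frac{156}n$. Hence $q\leq1-\frac{104}n$, and
\[
\E|\om^\alpha_{(k)}|\leq\frac{1+q}2\leq1-\frac{52}n\leq1-\frac{4k}n\leq y^4.
\]
Suppose that $k\geq14$. Lemma \ref{lem-step}(ii) with $j=14$ gives
\[
q\leq y^{14}\,\frac{n-13}{n-27}\leq y^{14}\Big(1+\frac{2k}n\Big)\leq y^{12}.
\]
Thus $\E|\om^\alpha_{(k)}|\leq y^{12}+\frac1{26}(1-y^{12})$. This is at most $y^4$, since $y^4(1-y^8)\geq\frac1{16}\cdot\frac23(1-y^{12})$.

\medskip
\noindent\textbf{Claim 2.} $\Pb(d(\beta)\leq4)\leq(32k/n)^4$.

To reach depth at most $4$ in $k$ steps, the depth must drop from each of $8$, $7$, $6$ and $5$. There are at most $k^4$ choices for the times of these four drops. All partitions met on the way have size at least $n/2$, so by Lemma \ref{lem-step}(i) each drop has conditional probability at most $32/n$.

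\medskip
\noindent\textbf{Claim 3.} $\Pb(d(\alpha)\leq4\text{ and }d(\beta)\leq4)=O(n^{-4})$.

There are boundedly many such pairs $(\alpha,\beta)$. Fix one, with depths $i$ and $j$, and put $H=p_1^{i+j}P_{(k-i)}P_{(b-j)}$. By \eqref{eq-dom} and the nonnegativity in Lemma \ref{lem-dec}, we have $P_\alpha P_\beta\preceq H$. By Lemma \ref{lem-zonal}(iii) and (iv), only partitions with at most $10$ rows occur in $H$. So $g^\lambda_{\alpha\beta}=0$ unless $\lambda$ has at most $10$ rows. In that case Lemma \ref{lem-zonal}(ii) and \eqref{eq-dom} give
\[
g^\lambda_{\alpha\beta}\kappa_\lambda\leq\kappa_\alpha\kappa_\beta\,[x^\lambda]H\leq n^8\cdot10^8(n+1)^{10}.
\]
Since $\lambda_1\geq n/10$ and $\kappa_\lambda\geq\binom{\lambda_1}{22}$, the claim follows.

\medskip
Now split the expectation in \eqref{eq-dec} into three parts. When $d(\beta)\geq5$, we use the induction hypothesis and Claim 1. When $d(\beta)\leq4$ and $d(\alpha)\geq5$, we use Lemma \ref{lem-cycle} and Claim 2. The rest is bounded by Claim 3. We obtain
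\[
|\om^\lambda_\mu|\leq Kb^{-3}y^4+216k^{-3}\Big(\frac{32k}n\Big)^4+O(n^{-4})=\frac K{n^3}-\frac{Kk}{n^4}+O\Big(\frac k{n^4}\Big),
\]
which is at most $Kn^{-3}$ if $K$ is large enough.
\end{proof}

Together with Theorem \ref{thm-1} and the formulas of Lemma \ref{lem-small}, the next theorem gives $\theta_2(G_\mu)$ explicitly for every $\mu$ once $n$ is large.

\begin{thm}\label{thm-2}
There is an $n_0$ such that, for all $n\geq n_0$ and all $\mu\vdash n$ with $m_1\leq1$,
\[
\frac{\theta_2(G_\mu)}{v_\mu}=
\begin{cases}
\om^{(n-1,1)}_\mu&\text{if }m_1=1\text{ and }m_2\leq\frac{n(n-1)}{4n-6},\\[3pt]
\om^{(n-2,2)}_\mu&\text{if }m_1=1\text{ and }m_2>\frac{n(n-1)}{4n-6},\\[3pt]
\om^{(n-2,2)}_\mu&\text{if }m_1=0\text{ and }m_2\geq2,\\[3pt]
\max\{\om^{(n-2,2)}_\mu,\om^{(n-3,3)}_\mu\}&\text{if }m_1=0\text{ and }m_2=1,\\[3pt]
\max\{\om^{(n-2,1,1)}_\mu,\om^{(n-3,3)}_\mu\}&\text{if }m_1=m_2=0.
\end{cases}
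\]
\end{thm}
\begin{proof}
We first show that
\begin{equation}\label{eq-deep}
\om^\lambda_\mu=O(n^{-2})\qquad\text{if }m_1\leq1\text{ and }d(\lambda)\geq3.
\end{equation}
For $m_1=0$ this follows from Lemmas \ref{lem-bounded} and \ref{lem-uniform}. For $m_1=1$, delete the part $1$ by \eqref{eq-dec}. By Lemma \ref{lem-step}(i), the step reaches depth $2$ with probability $O(1/n)$, and the value there is $O(1/n)$. Otherwise the depth remains at least $3$. This proves \eqref{eq-deep}.

Let $m_1=1$. Then $\om^{(n-1,1)}_\mu=\frac1{2n}$ and $\om^{(n-2,1,1)}_\mu<0$. By \eqref{eq-deep}, the maximum is attained at $(n-1,1)$ or $(n-2,2)$. By Lemma \ref{lem-small}, the inequality $\om^{(n-2,2)}_\mu\leq\frac1{2n}$ is equivalent to $(4n-6)m_2\leq n(n-1)$.

Let $m_1=0$, and put $\eta=(1+m_2)/n^3$. Lemma \ref{lem-small} gives $\om^{(n-1,1)}_\mu<0$ and
\[
\om^{(n-2,2)}_\mu=\frac{8m_2-1}{4n^2}+O(\eta),\quad
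\om^{(n-2,1,1)}_\mu=\frac{1-2m_2}{2n^2}+O(\eta),\quad
\om^{(n-3,3)}_\mu=\frac{6m_3}{n^3}+O(\eta).
\]
Let $M$ be the largest of these three numbers. For large $n$ we have $M\geq\frac{1+m_2}{3n^2}$, so $\eta=O(M/n)$. By Lemmas \ref{lem-bounded} and \ref{lem-uniform}, every $\lambda$ of depth at least $4$ has $\om^\lambda_\mu=O(\eta)$, which is less than $M$. Since $\om^{(2,1)}_{(3)}=-\frac14$ and $\om^{(1^3)}_{(3)}=\frac14$, the other two partitions of depth $3$ have $\om^\lambda_\mu\leq\frac14M+O(\eta)<M$. Hence $\theta_2(G_\mu)=v_\mu M$. The stated cases follow by comparing the three expressions and using $6m_3\leq2n$.
\end{proof}

Some lower bound on $n$ is needed in Theorem \ref{thm-2}, since for $\mu=(2,2,1)$ the maximum is attained at $(1^5)$.

A graph on $X_n$ is invariant under $S_{2n}$ exactly when it is a union of some of the graphs $G_\mu$. For such graphs we obtain a counterpart of the result of \cite{PP} on normal sets.

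\begin{cor}\label{cor-1}
Let $G$ be the union of the graphs $G_\mu$ with $\mu$ in a set $I$, and put
\[
\Delta=\frac{2n-1}{2n(n-1)}\sum_{\mu\in I}v_\mu\big(n-m_1(\mu)\big).
\]
If $m_1(\mu)\geq2$ for all $\mu\in I$, then the spectral gap of $G$ equals $\Delta$. For all sufficiently large $n$ and every $I$, the spectral gap lies between $(1-2/n)\Delta$ and $\Delta$.
\end{cor}
\begin{proof}
The gap is the minimum of $\sum_{\mu\in I}v_\mu(1-\om^\lambda_\mu)$ over $\lambda\neq(n)$, and $\lambda=(n-1,1)$ gives $\Delta$. If $m_1\geq2$, then $1-\om^\lambda_\mu\geq1-\om^{(n-1,1)}_\mu$ by Theorem \ref{thm-1}. If $m_1\leq1$, then Lemma \ref{lem-small} and \eqref{eq-deep} give $\om^\lambda_\mu\leq\frac1n+O(n^{-2})$ and $\om^{(n-1,1)}_\mu\geq-\frac1{2n-2}$. So $1-\om^\lambda_\mu\geq(1-2/n)(1-\om^{(n-1,1)}_\mu)$ for large $n$.
\end{proof}

Meagher and Moura \cite{MM} proved that a family of pairwise intersecting perfect matchings of $K_{2n}$ has at most $(2n-3)!!$ members, with equality only if all members share one edge. Lindzey \cite{Lin} obtained the same bound when only the type $(n)$ is forbidden. Our estimates show that, for large $n$, it is enough to forbid any one type of disjoint pair.

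\begin{cor}\label{cor-2}
For all sufficiently large $n$ and every $\mu\vdash n$ with $m_1=0$, the independence number of $G_\mu$ is $(2n-3)!!$. If $\mu$ has a part larger than $2$, then every maximum independent set consists of all matchings through one edge.
\end{cor}
\begin{proof}
By Lemma \ref{lem-small} and \eqref{eq-deep}, the least value of $\om^\lambda_\mu$ is $-\frac1{2n-2}$. It is attained only at $(n-1,1)$ unless $m_2=n/2$. Hoffman's ratio bound \cite{GM} shows that an independent set has size at most $|X_n|/(2n-1)=(2n-3)!!$, and the matchings through one edge attain this size.

If $m_2\neq n/2$ and equality holds, then the characteristic vector $z$ of the set lies in $U_{(n)}\oplus U_{(n-1,1)}$. So $z^TA_\nu z/v_\nu$ takes the same value for all $\nu$ with $m_1(\nu)=0$, and this value is $0$ because it is $0$ for $\nu=\mu$. The family is therefore intersecting, and the theorem of \cite{MM} applies.
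\end{proof}

We have not computed the constant $n_0$, and we close with the question that this leaves.

\begin{prob}
What is the least $n_0$ for which Theorem \ref{thm-2} holds, and which partitions are the exceptions below it?
\end{prob}

\begin{thebibliography}{99}
\small
\bibitem{CLR} P. Caputo, T.M. Liggett, T. Richthammer, Proof of Aldous' spectral gap conjecture, J. Amer. Math. Soc. 23 (2010) 831--851.
\bibitem{CT} F. Chung, J. Tobin, The spectral gap of graphs arising from substring reversals, Electron. J. Combin. 24(3) (2017).
\bibitem{DH} P. Diaconis, S. Holmes, Random walks on trees and matchings, Electron. J. Probab. 7 (2002).
\bibitem{GM} C. Godsil, K. Meagher, Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches, Cambridge University Press, 2016.
\bibitem{GHLMM} H. Gupta, A. Herman, A. Lacaze-Masmonteil, R. Maleki, K. Meagher, On the second largest eigenvalue of certain graphs in the perfect matching association scheme, arXiv preprint, 2025.
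\bibitem{HH} X. Huang, Q. Huang, The second largest eigenvalues of some Cayley graphs on alternating groups, arXiv:1711.08944.
\bibitem{HHC} X. Huang, Q. Huang, S.M. Cioab\u{a}, The second eigenvalue of some normal Cayley graphs of highly transitive groups, Electron. J. Combin. 26(2) (2019).
\bibitem{James} A.T. James, Distributions of matrix variates and latent roots derived from normal samples, Ann. Math. Statist. 35 (1964) 475--501.
\bibitem{LXZ} Y. Li, B. Xia, S. Zhou, Aldous' spectral gap property for normal Cayley graphs on symmetric groups, arXiv:2203.06789.
\bibitem{Lin} N. Lindzey, Erd\H{o}s--Ko--Rado for perfect matchings, European J. Combin. 65 (2017) 130--142.
\bibitem{LZ} C. Lv, S. Zhou, The Aldous property for normal Cayley graphs on symmetric groups, arXiv:2607.29018.
\bibitem{Mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.
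\bibitem{MM} K. Meagher, L. Moura, Erd\H{o}s--Ko--Rado theorems for uniform set-partition systems, Electron. J. Combin. 12 (2005).
\bibitem{PP} O. Parzanchevski, D. Puder, Aldous's spectral gap conjecture for normal sets, Trans. Amer. Math. Soc. 373 (2020) 7067--7086.
\bibitem{Sri} M.K. Srinivasan, The perfect matching association scheme, Algebr. Comb. 3 (2020) 559--591.
\bibitem{Sta} R.P. Stanley, Some combinatorial properties of Jack symmetric functions, Adv. Math. 77 (1989) 76--115.
\end{thebibliography}

\end{document}
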